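\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Tst}{T_{\mathrm{st}}}
\newcommand{\Tcl}{T_{\mathrm{Cl}}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Legendrian surfaces of cubic planar graphs]{Isotopy classification of the Legendrian surfaces of cubic planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

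\begin{abstract}
Treumann and Zaslow associated a Legendrian surface in $S^5$ to every cubic planar graph. For connected bridgeless graphs, we prove that two of these surfaces are Legendrian isotopic if and only if the prime summands of the graphs agree up to mutation, a half turn along a circle that meets four edges.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

A cubic graph $\Gamma \subset S^2$ determines a closed Legendrian surface in $J^1S^2 \subset S^5$ whose front has two sheets, crossing above the edges of $\Gamma$. These surfaces were introduced by Treumann and Zaslow \cite{TZ}, who distinguished many of them using the chromatic polynomial of the dual graph. In this article we determine exactly when two of them are Legendrian isotopic.

We take $\Gamma$ to be connected and bridgeless. (A bridge makes the surface loose \cite{CZ}, and then Murphy's $h$-principle \cite{Mu} applies.) It is convenient to work with the dual of $\Gamma$. A \textbf{triangulation} $T$ will mean a decomposition of the oriented sphere into triangles, with multiple edges allowed but without loops. Isomorphisms of triangulations preserve orientation. When $T$ has $g+3$ vertices, the associated Legendrian $\Lambda_T$ is an oriented surface of genus $g$.

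Two operations enter the classification. A \textbf{connected sum} $T_1 \# T_2$ is formed by deleting a triangle from each of $T_1$ and $T_2$ and gluing the boundaries. Call $T$ \textbf{prime} if it has at least four vertices and no $3$-cycle has vertices on both of its sides. Cutting along such $3$-cycles writes any $T$ as a sum of primes, where the empty sum is the triangulation $T_\circ$ with two triangles. The primes are the $4$-connected triangulations, the tetrahedron $\Tcl$, and one triangulation $\Tst$ with four vertices and a double edge. The last two give the Clifford torus and the standard torus \cite{CZ}.

Next, let $abcd$ be a $4$-cycle without chords in a $4$-connected triangulation. \textbf{Mutation} cuts the sphere along this cycle and reglues one side after a half turn, so that $a$ is exchanged with $c$ and $b$ with $d$. The result is again $4$-connected.

Let $\kk$ be an algebraic closure of $\Z/2$. The proper colorings of the vertices of $T$ by points of $\PP^1(\kk)$, taken modulo $PGL_2$, form a variety $M_T$. Cross ratios embed it in the torus $\Hom(H_1(\Lambda_T),\kk^*)$; see Section \ref{sec:background}. We prove the following.

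\begin{theorem} \label{thm:main}
For triangulations $T$ and $T'$, the following are equivalent.
\begin{enumerate}
\item The oriented surfaces $\Lambda_T$ and $\Lambda_{T'}$ are Legendrian isotopic in $J^1S^2$.
\item They are Legendrian isotopic in $S^5$.
\item Some isomorphism $H_1(\Lambda_T) \cong H_1(\Lambda_{T'})$ preserves the intersection forms and identifies $M_T$ with $M_{T'}$.
\item There is a bijection between the prime summands of $T$ and of $T'$ under which corresponding summands become isomorphic after a sequence of mutations.
\end{enumerate}
\end{theorem}

In $S^5$, reversing the orientation of $\Lambda_T$ amounts to replacing $T$ with its mirror image $\overline{T}$, since a reflection of $\R^3$ belongs to the connected group $U(3)$. The theorem therefore classifies the unoriented surfaces as well.

\begin{example}
Mutation is needed in the statement. Triangulate a quadrilateral $abcd$ using an interior triangle $xyz$, joining $x$ to $a,b,c$, joining $y$ to $c,d$, and joining $z$ to $d,a$. The double of this disk is $4$-connected and has three vertices of degree $6$. Its mutant along $abcd$ has only two. These different prime triangulations give the same Legendrian surface of genus $7$.
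\end{example}

A $5$-connected triangulation has no mutations, and we obtain complete rigidity.

\begin{corollary} \label{cor:five}
Let $T$ be $5$-connected. Then $\Lambda_T$ is isotopic to $\Lambda_{T'}$ only if $T \cong T'$. Moreover, the automorphisms of $H_1(\Lambda_T)$ induced by Legendrian isotopies from the oriented surface $\Lambda_T$ to itself are exactly those induced by automorphisms of $T$.
\end{corollary}

\begin{corollary} \label{cor:tori}
The surface $\Lambda_T$ is a connected sum of standard and Clifford tori if and only if every prime summand of $T$ is $\Tst$ or $\Tcl$.
\end{corollary}

The variety $M_T$, its embedding, and its invariance are due to Treumann and Zaslow \cite{TZ}. Casals and Murphy \cite{CM} studied the Legendrian contact homology of $\Lambda_T$, and Sackel's appendix to their article relates augmentations to colorings; see also \cite[Section 7.1]{RS2}. Counting points over finite fields gives the chromatic polynomial, and skein relations for augmentation counts of surfaces are developed in \cite{RS3}. Such counts cannot give Theorem \ref{thm:main}. For instance, if $T$ is $5$-connected and chiral, then $T\#T$ and $T \# \overline{T}$ have the same chromatic polynomial, but their surfaces are not isotopic with either orientation.

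Connected sums of the two tori were distinguished by Dimitroglou Rizell \cite{DR}. Casals and Zaslow \cite{CZ} showed that summing a triangulation with $\Tst$ or $\Tcl$ sums the surface with the corresponding torus. Hughes and Roy \cite[Proposition 5.19]{HR} excluded a decomposition into these tori for their generalized cube graphs, and Corollary \ref{cor:tori} decides this for all graphs. To our knowledge, neither the isotopy between mutants nor the implication (3)$\Rightarrow$(4) has appeared before. The statement resembles Greene's theorem on mutation of alternating links \cite{Gr}, and regluings that preserve the chromatic polynomial go back to Tutte \cite{Tu}.

\subsubsection*{Outline of proof}
Rutherford and Sullivan \cite{RS1} showed that the contact homology of a Legendrian surface is assembled from matrices attached to the cells of its base projection, so that cutting the base cuts the invariant. For $\Lambda_T$ a similar description in terms of sheaves produces $M_T$, as recalled in Section \ref{sec:background}. In Section \ref{sec:isotopies}, we cut the base along $3$-cycles and $4$-cycles. In both cases the pieces of $M_T$ can be reglued in more than one way, and we realize each regluing by a Legendrian isotopy.

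Sections \ref{sec:splits}--\ref{sec:edges} recover the cells from $M_T$. In Section \ref{sec:splits}, we single out certain divisors at infinity of $M_T$ and show that they correspond to cuts of $T$ into two disks. (Detecting boundary divisors through an embedding in a torus is an idea from tropical geometry \cite{Te}.) This determines the prime summands. Each edge gives one of these divisors, but an isomorphism as in (3) need not take edges to edges. In Section \ref{sec:squares}, we apply mutations until the chordless $4$-cycles of $T$ and $T'$ correspond. In Section \ref{sec:edges}, we apply further mutations until the edges correspond.

\subsubsection*{Strategies for reading}
For $5$-connected triangulations, Lemma \ref{lem:pieces} already shows that edges correspond to edges. A reader interested only in this case may go from there directly to Section \ref{ssec:conclusion}.

\section{Background} \label{sec:background}

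In this section, we recall the surfaces $\Lambda_T$ and their invariant from \cite[Sections 2 and 4]{TZ}. Write $V$ and $E$ for the vertices and edges of $T$, so that $|V| = g+3$ and $|E| = 3g+3$. The edge of $\Gamma$ dual to $e \in E$ is denoted $e^*$. We call $T$ \textbf{simple} if it has no multiple edges.

The only prime that is not simple is $\Tst$. [Let $e_1,e_2$ both join $a$ to $b$, and let $p$ be the third vertex of a triangle on $e_1$. By primality, the $3$-cycle made of $e_2$ and the other two edges of this triangle bounds a triangle. Thus each side of $e_1 \cup e_2$ consists of two triangles.]

\subsection{The surfaces $\Lambda_T$}
Choose $h: S^2 \to [0,\infty)$ with zero set $\Gamma$ and smooth elsewhere. Require that $h = |s|$ for a local coordinate $s$ near an interior point of an edge, and that $h = |\Rea w^{3/2}|$ for a local complex coordinate $w$ near a vertex. Then $z = \pm h$ is the front of a smooth embedded Legendrian surface $\Lambda_T \subset J^1S^2$, whose isotopy class depends only on $T$. It is a double cover of $S^2$ branched at the vertices of $\Gamma$, and this orients it.

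View $S^5$ as the space of rays in $\C^3$, and write points of $J^1S^2$ as $(x,y,z)$ with $x \in S^2 \subset \R^3$ and $y \perp x$. We use the contact embedding
\begin{equation} \label{eq:embed}
J^1S^2 \to S^5, \qquad (x,y,z) \mapsto \R_{>0}\cdot\big(x + i(y+2zx)\big).
\end{equation}
It takes the $1$-jet of a quadratic form $F$ to the great sphere in the Lagrangian subspace $\{X + i \nabla F(X)\}$. In particular, the zero section becomes the standard unknot $S^2 \subset S^5$. The sphere $\Lambda_{T_\circ}$ is also isotopic in $S^5$ to the standard unknot \cite[Section 4]{CZ}.

Put $H_T = H_1(\Lambda_T;\Z)$. The circle above $e^*$ represents a class $\gamma_e \in H_T$, and these classes generate $H_T$. The circles have natural orientations for which the intersection number $\langle \gamma_e, \gamma_f \rangle$ is the number of triangles in which $f$ follows $e$, minus the number in which $e$ follows $f$.

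\subsection{The cellular description of the invariant}
In the cellular DGA of \cite{RS1}, the generators attached to a $0$-, $1$-, or $2$-cell of the base form a strictly upper triangular matrix $A$, $B$, or $C$, indexed by the sheets above the cell. The two sheets of $\Lambda_T$ have equal Maslov potential, so a graded augmentation can be non-zero only on the matrices $B$. The formula for $\partial C$ then says that the matrices $I+B$ have trivial holonomy around each $2$-cell. Away from the vertices of $\Gamma$, an augmentation is therefore a flat plane bundle. Triangularity gives a parallel line above each face of $\Gamma$, and the lines of adjacent faces are transverse because the sheets exchange order.

We need a similar description with coefficients that record $H_1$, and also at the non-generic points above the vertices. For this reason we state it in terms of sheaves, where both matters are covered by the literature. For a connected Legendrian surface $\Lambda \subset J^1S^2$, consider sheaves of $\kk$-vector spaces on $S^2 \times \R$ that are microsupported on $\Lambda$, have microlocal rank one, and vanish for $z \ll 0$. Their microlocal monodromies form a subset $\mathcal{M}(\Lambda) \subset \Hom(H_1(\Lambda),\kk^*)$. No signs arise, since $\kk$ has characteristic $2$.

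Define
\[
M_T = \{ (z_u) \in (\PP^1)^V \mid z_u \neq z_{u'} \mbox{ whenever $uu'$ is an edge} \}/PGL_2.
\]
After normalizing the colors of one triangle, this is a dense open subset of $(\PP^1)^g$. For $e = uu'$ write $[e] = z_u - z_{u'}$, and for $\gamma \in H_T$ put
\begin{equation} \label{eq:x}
x_\gamma = \prod_{e \in E} [e]^{\langle \gamma, \gamma_e\rangle}.
\end{equation}
Thus $x_{\gamma_e}$ is the cross ratio of the quadrilateral formed by the two triangles at $e$.

\begin{theorem}[\cite{GKS, Gu, TZ}] \label{thm:TZ}
The isomorphism of first homology induced by a Legendrian isotopy in $J^1S^2$ preserves $\mathcal{M}(\Lambda)$. The set $\mathcal{M}(\Lambda_T)$ is the image of the map $M_T \to \Hom(H_T,\kk^*)$ defined by the functions $x_\gamma$.
\end{theorem}

We call an isomorphism $H_T \to H_{T'}$ as in Theorem \ref{thm:main} (3) an \textbf{equivalence}. An integer weighting of $E$ is \textbf{balanced} if the weights at each vertex sum to zero.

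\begin{lemma} \label{lem:basic}
\begin{enumerate}
\item The map $\gamma \mapsto (\langle \gamma,\gamma_e\rangle)_{e\in E}$ identifies $H_T$ with the balanced weightings. Over $\mathbb{Q}$, the relations among the $\gamma_e$ are spanned by the \textbf{vertex relations} $\sum_{e \ni u} \gamma_e = 0$.
\item The map $M_T \to \Hom(H_T,\kk^*)$ is a closed embedding.
\item If $T$ is simple, then $x_\gamma$ is non-constant for $\gamma \neq 0$, and no non-trivial translation of the torus preserves $M_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The weighting of each $\gamma_e$ is balanced. The intersection form is unimodular and the $\gamma_e$ generate, so the map is injective with saturated image. Since $T$ is connected and not bipartite, the balanced weightings have rank $|E|-|V| = 2g$. This proves the first statement, and the second is dual to it.

(2) Normalize the colors of one triangle and proceed along a spanning tree of $\Gamma$. Any point of the torus prescribes cross ratios, and these assign three distinct colors to the corners of each triangle, depending regularly on the point. The image of $M_T$ is the closed set where corners at the same vertex get the same color and the resulting coloring has the prescribed cross ratios. On this set we have a regular inverse.

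(3) The polynomials $[e]$ are pairwise coprime, which gives the first claim. For the second, place a vertex $u$ at $\infty$, and let $s_1, \ldots, s_d$ be the differences between the colors of its consecutive neighbors. The cross ratios of the edges at $u$ are $(s_i/s_{i-1})^{\pm1}$. As the neighbors are distinct, the only linear relation among the $s_i$ is $\sum s_i = 0$. A translation preserving $M_T$ must preserve this relation, so it fixes each of these cross ratios.
\end{proof}

\section{Cutting along $3$-cycles and $4$-cycles} \label{sec:isotopies}

In this section, we establish all implications of Theorem \ref{thm:main} except (3)$\Rightarrow$(4). We also record the effect of connected sum and mutation on $M_T$.

\subsection{Connected sums}
A \textbf{long surface} is a connected oriented Legendrian $K \subset \R^5 = J^1\R^2$ that agrees with the zero section $\R^2$ outside a compact set. Given a connected oriented Legendrian surface $\Lambda$, choose a Darboux chart in which $\Lambda$ appears as the oriented $\R^2$, and insert a small copy of $K$ to obtain $\Lambda \# K$. The space of germs of such charts is connected, so the isotopy class of $\Lambda \# K$ is well defined and successive insertions commute.

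Identify $(\R^5,\R^2)$ with the complement of a point $\infty$ in $(S^5,S^2)$. The closure $\widehat{K}$ of $K$ is then isotopic to $S^2 \# K$. The following is standard.

\begin{lemma} \label{lem:long}
An isotopy of oriented Legendrians from $\widehat{K}$ to $\widehat{K}'$ can be replaced by a compactly supported isotopy from $K$ to $K'$ with the same effect on $H_1$.
\end{lemma}

\begin{proof}
Extend to a contact isotopy $\psi_t$ of $S^5$. After following it with an isotopy that preserves $\widehat{K}'$, we may assume $\psi_1$ is the identity near $\infty$. The germs of $\psi_t$ at $\infty$ then give a loop in the space of germs of Darboux charts of $S^5$, which retracts onto $U(3)$. Composing with a loop in $U(3)$ makes this loop contractible. By isotopy extension, we may then assume that every $\psi_t$ is the identity near $\infty$.
\end{proof}

\begin{proposition} \label{prop:sum}
For each $T$ there is a long surface $K_T$, with $\widehat{K}_T$ isotopic to $\Lambda_T$ in $S^5$, such that for every connected sum $T_1 \# T$ the surface $\Lambda_{T_1 \# T}$ is isotopic to $\Lambda_{T_1} \# K_T$ in $J^1S^2$.
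\end{proposition}

\begin{proof}
Near the vertex dual to the deleted triangle, $\Lambda_{T_1}$ is the Legendrian $\Sigma \subset J^1\R^2$ with front $z = \pm \Rea w^{3/2}$. We obtain $\Lambda_{T_1 \# T}$ by a compactly supported modification of $\Sigma$ that does not involve the rest of $T_1$. The contact dilations $(w,y,z) \mapsto (t^2w,ty,t^3z)$ preserve $\Sigma$, and as $t \to 0$ they shrink the modification into a Darboux chart for $\Sigma$ at the origin. Thus $\Lambda_{T_1 \# T}$ is isotopic to $\Lambda_{T_1} \# K$, where $K$ depends at most on $T$ and the labeled triangle deleted from $T$.

Now take $T_1 = T_\circ$. Since $T_\circ \# T = T$ and $\Lambda_{T_\circ}$ is the standard unknot, $\widehat{K}$ is isotopic to $\Lambda_T$. By Lemma \ref{lem:long}, the isotopy class of $K$ depends only on $T$.
\end{proof}

\begin{corollary} \label{cor:ambient}
An isotopy from $\Lambda_T$ to $\Lambda_{T'}$ in $S^5$ can be replaced by one in $J^1S^2$ with the same effect on $H_1$. In particular, it induces an equivalence.
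\end{corollary}

\begin{proof}
In $J^1S^2$ the surfaces are isotopic to $\Lambda_{T_\circ} \# K_T$ and $\Lambda_{T_\circ} \# K_{T'}$. Apply Lemma \ref{lem:long}, and then Theorem \ref{thm:TZ}.
\end{proof}

\begin{lemma} \label{lem:product}
If $T = T_1 \# T_2$, then $H_T$ is the orthogonal sum $H_{T_1} \oplus H_{T_2}$, and $M_T = M_{T_1} \times M_{T_2}$. The class of an edge of $T$ is the sum of its classes in those summands that contain it.
\end{lemma}

\begin{proof}
The stated assignment on edge classes preserves all intersection numbers, because the contributions of the two deleted triangles cancel. Both lattices are unimodular of the same rank, so it defines an isomorphism. Normalizing the colors of the three shared vertices gives $M_T = M_{T_1} \times M_{T_2}$, and (\ref{eq:x}) shows that the embeddings agree.
\end{proof}

\subsection{Mutation}

\begin{proposition} \label{prop:mutation}
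Let $T^\mu$ be the mutant of $T$ along $Q = abcd$. Then $\Lambda_T$ is Legendrian isotopic to $\Lambda_{T^\mu}$ in $S^5$. The resulting equivalence $\mu$ satisfies $\mu(\gamma_e) = \gamma_e$ for all edges $e$ not on $Q$.
\end{proposition}

\begin{proof}
The curve $Q$ meets $\Gamma$ in four points. Arrange that $Q$ is the equator $\{x_3=0\}$ and that $h = |x_1x_2|$ on the band $|x_3| \leq 1/2$. By (\ref{eq:embed}), above this band $\Lambda_T$ agrees with the union $\Pi$ of the two great Legendrian spheres
\[
\Pi_\pm = \{ w \in S^5 \mid w_2 = \pm i \overline{w}_1, \ w_3 \in \R\},
\]
where we now view $S^5$ as the unit sphere. The Hamiltonian $G = \frac12(|w_1|^2 - |w_2|^2)$ vanishes on $\Pi$. It generates the flow
\[
(w_1,w_2,w_3) \mapsto (e^{is}w_1, e^{-is}w_2, w_3),
\]
which at $s = \pi$ is the lift of the half turn of $S^2$ about the poles.

Choose $\delta>0$ so that $\Rea w_3 > \delta$ on the parts of $\Lambda_T$ and of $\Pi$ above the cap $x_3 \geq 1/2$. Choose a cutoff function $\chi$ equal to $1$ where $\Rea w_3 \geq \delta$ and to $0$ where $\Rea w_3 \leq 0$. Let $\psi$ be the time $\pi$ map of the contact Hamiltonian $\chi G$. Then $\psi$ is the half turn on $\{\Rea w_3 > \delta\}$ and the identity on $\{\Rea w_3 \leq 0\}$.

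Since $\chi G$ vanishes on $\Pi$, the map $\psi$ preserves $\Pi$. It preserves the parts of $\Pi$ above the two caps, so it also preserves the part above the band. Therefore $\psi(\Lambda_T) = \Lambda_{T^\mu}$. If $e$ is not on $Q$, then $e^*$ lies in one of the caps, and this gives the last statement.
\end{proof}

The cross ratios of the interior edges of a triangulated disk determine its coloring up to $PGL_2$. Hence $\mu$ changes the coloring of each closed side of $Q$ by a M\"obius transformation. Explicitly, normalize a general coloring so that $(z_a,z_b,z_c,z_d) = (0,t,\infty,1)$. Then
\begin{equation} \label{eq:mu}
\mbox{$\mu$ fixes the colors outside $Q$, and replaces each color $z$ inside $Q$ with $t/z$.}
\end{equation}

In Theorem \ref{thm:main}, Corollary \ref{cor:ambient} gives (1)$\Leftrightarrow$(2)$\Rightarrow$(3). Propositions \ref{prop:sum} and \ref{prop:mutation}, together with Lemma \ref{lem:long}, give (4)$\Rightarrow$(1).

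\section{Recovering the triangulation, Part 1: splits and prime summands} \label{sec:splits}

In this section, we characterize certain cuts of $T$ in terms of $M_T$, and we reduce Theorem \ref{thm:main} to the $4$-connected case. Until Corollary \ref{cor:reduce}, all triangulations are simple.

\subsection{Good splits}
A \textbf{split} is an unordered partition $V = S \sqcup S^c$ into sets with at least two elements. We denote it by either part. An edge is \textbf{mixed} if it has an endpoint in each part. Put
\[
\nu_S = \sum_{e \subset S} \gamma_e.
\]
By the vertex relations, $-2\nu_S$ is the sum of the classes of the mixed edges. In particular, $\nu_S = \nu_{S^c}$.

A split is \textbf{good} if the subcomplexes $D_1$ and $D_2$ spanned by $S$ and $S^c$ are connected and have no cut vertices. By planar duality, this holds exactly when the mixed edges are dual to a single cycle $C_S$ of $\Gamma$, and the mixed edges at each vertex of $T$ are consecutive. Each $D_i$ is then a triangulated disk or a single edge. Joining a new vertex $*$ to the boundary vertices of $D_i$ produces a simple triangulation $\widehat{D}_i$, which is $T_\circ$ when $D_i$ is an edge. If $T$ is prime, the two endpoints of any edge form a good split.

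For a good split, the triangles meeting both $S$ and $S^c$ form a cyclic strip along $C_S$. A maximal run of triangles with one vertex in $S$ is a fan with apex in $S$, and similarly for $S^c$. Consecutive fans share the edge joining their apices, and no vertex is the apex of two fans. Thus the apices form an embedded even cycle of $T$, which we call the \textbf{zigzag} of $S$.

The contributions of triangles to $\langle \nu_S, \gamma_e\rangle$ vanish within $D_1$ and telescope along each fan. Therefore this number is alternately $+1$ and $-1$ on the edges of the zigzag, and is $0$ on all other edges. In particular, $\nu_S \neq 0$.

\subsection{Extremal valuations}
Let $X$ be an irreducible closed subvariety of a torus $\Hom(L,\kk^*)$, and write $x_\gamma$ for the function on $X$ given by $\gamma \in L$. Consider a discrete valuation $v$ of $\kk(X)$ over $\kk$, with value group $\Z$, such that
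\[
L_v = \{\gamma \in L \mid v(x_\gamma) = 0\}
\]
is a proper sublattice. The residues of the $x_\gamma$ with $\gamma \in L_v$ define a point over the residue field. Its closure is an irreducible subvariety $X_v \subset \Hom(L_v,\kk^*)$, the \textbf{limit} of $X$ at $v$. We call $v$ \textbf{extremal} if $\dim X_v = \dim X - 1$ and only finitely many translations preserve $X_v$.

For a split $S$, substitute $z_u = t\zeta_u$ for $u \in S$ and $z_u = 1/\zeta_u$ for $u \in S^c$. Let $v_S$ be the order of vanishing at $t=0$. Since the exponents in (\ref{eq:x}) are balanced, we have
\begin{equation} \label{eq:limit}
x_\gamma = t^{\langle \gamma,\nu_S\rangle} \, (1+O(t)) \prod_{e = uu' \text{ not mixed}} (\zeta_u - \zeta_{u'})^{\langle \gamma,\gamma_e\rangle}.
\end{equation}
Thus $L_{v_S} = \nu_S^\perp$. The residues are functions of the two families of $\zeta$'s, each taken modulo affine transformations. This leaves $g-1$ parameters.

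\begin{proposition} \label{prop:extremal}
The extremal valuations of $M_T$ are exactly the $v_S$ with $S$ a good split. For such a split there is a surjection
\[
\rho: \nu_S^\perp \to H_{\widehat{D}_1} \oplus H_{\widehat{D}_2}
\]
that identifies the limit at $v_S$ with $M_{\widehat{D}_1} \times M_{\widehat{D}_2}$. If $e$ is an edge of $D_i$, then $\rho(\gamma_e) = \gamma_e \in H_{\widehat{D}_i}$. If $e = uw$ is interior to a fan with apex $w$, then $\rho(\gamma_e) = \gamma_{u*}$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Every extremal valuation $v$ is some $v_S$.}

The variety $M_T$ is birational to the moduli space $\overline{M}_{0,V}$ of stable rational curves with markings indexed by $V$. This space is smooth and projective. Its boundary has normal crossings, with one component for each split, and the valuations of these components are the $v_S$ \cite{Kn}. The $x_\gamma$ have zeros and poles only along the boundary.

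Let $t_1, \ldots, t_j$ be local equations for the boundary components containing the center of $v$. We have $j \geq 1$, and near the center each $x_\gamma$ is a unit times a Laurent monomial in the $t_i$. The monomials of valuation zero are the characters of a torus $G$ of dimension $j-1$. Hence the limit lies in the closure of the image of $W \times G$, where $W$ is an open part of a boundary stratum of dimension $g-j$, and $G$ acts by translations.

Since the limit has dimension $g-1$, it equals this closure, the center is dense in $W$, and $G$ acts with finite kernel. As $G$ preserves the limit, we must have $j=1$. So the center is a boundary component.

\step{Step 2.} \emph{If $S$ is not good, then $v_S$ is not extremal.}

We may assume that $D_1$ is disconnected or has a cut vertex. We may also assume that $D_1$ contains an edge, since otherwise $\nu_S=0$. If $D_1$ is disconnected, translating the $\zeta$'s of one component does not change any residue, so the limit has dimension less than $g-1$. If $D_1$ has a cut vertex, rescale one branch about that vertex by $s \in \kk^*$. By (\ref{eq:limit}), this multiplies each residue by a power of $s$. Either all of these powers are trivial, and the dimension drops, or a one-parameter group of translations preserves the limit.

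\step{Step 3.} \emph{Good splits.}

For $\gamma \in \nu_S^\perp$, keep the weights $\langle\gamma,\gamma_e\rangle$ on $D_i$, and give the edge $u*$ the total weight of the mixed edges at $u$. This weighting of $\widehat{D}_i$ is balanced, so it defines $\rho(\gamma)$ by Lemma \ref{lem:basic} (1). With $\zeta_* = \infty$, equation (\ref{eq:limit}) shows that the residue of $x_\gamma$ is $x_{\rho(\gamma)}$. The formulas for $\rho(\gamma_e)$ follow from the definition. By the vertex relations, the edges of $D_i$ generate $H_{\widehat{D}_i}$, so $\rho$ is onto. The limit is therefore the stated product. It has dimension $g-1$, and it has trivial stabilizer by Lemma \ref{lem:basic} (3).
\end{proof}

\subsection{Prime summands}

\begin{proposition} \label{prop:unique}
Let $T$ and $T'$ be simple, with prime summands $T_i$ and $T'_j$. Any isomorphism $H_T \to H_{T'}$ that identifies $M_T$ with $M_{T'}$ takes each $H_{T_i}$ onto some $H_{T'_j}$. The isomorphism need not preserve the intersection forms.
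\end{proposition}

\begin{proof}
The extremal valuations determine a finite set of linear functionals on $H_T$, namely the $\langle \cdot,\nu_S\rangle$ with $S$ good. It suffices to show that the spaces $H_{T_i} \otimes \mathbb{Q}$ are the spans of the connected components of the matroid formed by these $\nu_S$.

First, each $\nu_S$ lies in a single $H_{T_i}$. Indeed, given a $3$-cycle used in the decomposition, one part of the split, say $S$, contains at most one of its vertices. Since $D_1$ is connected and has no cut vertex, all edges of $D_1$ lie on one side of the $3$-cycle.

Second, every edge class of $T_i$ is among the $\nu_S$. Its valuation is extremal on $M_{T_i}$, and it extends to an extremal valuation of the product $M_T$, whose limit is obtained by multiplying by the other factors.

Finally, the edge classes of $T_i$ span $H_{T_i}$ and lie in one component of the matroid. To see the latter, note that the classes of the edges at a vertex $u$ form a minimal dependent set. [By Lemma \ref{lem:basic} (1), any relation has coefficients of the form $\lambda_p + \lambda_q$ on the edges $pq$. If it involves only edges at $u$, then $\lambda$ vanishes on $T_i - u$, which is connected and not bipartite.] For adjacent vertices these sets overlap.
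\end{proof}

\begin{corollary} \label{cor:reduce}
If there is an equivalence between arbitrary triangulations $T$ and $T'$, then their prime summands can be matched so that corresponding summands are equivalent, and $\Tst$ corresponds to $\Tst$.
\end{corollary}

\begin{proof}
A basis of $H_{\Tst}$ is given by one of the two parallel edges and an edge $f$ at a vertex of degree $2$. The variety $M_{\Tst}$ is the subtorus $\{x_{\gamma_f} = 1\}$. By Lemmas \ref{lem:basic} (3) and \ref{lem:product}, the stabilizer of $M_T$ is thus a torus whose dimension is the number of summands $\Tst$.

Take the sublattice of characters that are trivial on this stabilizer, and divide by the radical of the intersection form. The quotient, together with the image of $M_T$, is the lattice and variety of the sum of the simple prime summands. Now apply Proposition \ref{prop:unique}.
\end{proof}

The only simple primes with at most six vertices are the tetrahedron and the octahedron, and they have different genera. Theorem \ref{thm:main} is therefore a consequence of the next statement, whose proof occupies Sections \ref{sec:squares} and \ref{sec:edges}.

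\begin{theorem} \label{thm:torelli}
Let $T$ and $T'$ be $4$-connected, with at least seven vertices. Every equivalence $H_T \to H_{T'}$ is a composition of mutations followed by the map induced by an isomorphism of triangulations.
\end{theorem}

\section{Recovering the triangulation, Part 2: squares} \label{sec:squares}

Fix $T$, $T'$ and an equivalence as in Theorem \ref{thm:torelli}. We use the equivalence to identify the two lattices and the two varieties. Whenever $T$ is mutated, the identification is carried along by $\mu$. By Proposition \ref{prop:extremal}, the good splits of $T$ and $T'$ correspond bijectively, and corresponding splits have the same class $\nu$.

A \textbf{square} is a $4$-cycle. It is \textbf{essential} if it has no chord. Otherwise it has exactly one chord and bounds two triangles. Weighting the edges of a square alternately by $\pm1$ gives its \textbf{class} $\tau$, defined up to sign. Note that $\langle \tau,\gamma_e\rangle \neq 0$ exactly when $e$ lies on the square.

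\subsection{Pieces}
Given a good split, cut each disk $D_i$ along its chords, that is, its interior edges with both endpoints on the boundary. We call the resulting disks the \textbf{pieces} of the split. If $D_i$ is an edge, it has no pieces. Since $T$ is $4$-connected, the separating $3$-cycles of $\widehat{D}_i$ are the cones on the chords. Hence the prime summands of $\widehat{D}_i$ are the cones on the pieces.

\begin{lemma} \label{lem:pieces}
\begin{enumerate}
\item Corresponding good splits have the same number of pieces. For $\gamma \in \nu^\perp$, the number of pieces in which $\rho(\gamma)$ has a non-zero component is also the same for both.
\item If an edge lies on $r$ essential squares, then its split has $r+1$ pieces.
\item An edge of $T'$ that lies on no essential square corresponds to an edge of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the kernel of $\rho$ consists of the characters that are constant on the limit, by Lemma \ref{lem:basic} (3). Apply Proposition \ref{prop:unique} to the limit.

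For (2), let $cd$ be a chord of the disk $T - \{a,b\}$. Each of $c$ and $d$ is adjacent to $a$ or $b$. They are not adjacent to the same one, since the resulting $3$-cycle would bound a triangle. So $ab$ and $cd$ are opposite edges of an essential square. Conversely, each essential square through $ab$ gives a chord in this way.

For (3), a good split with only one piece has an edge as one of its parts.
\end{proof}

\subsection{Recognizing squares}
For non-adjacent vertices $a$ and $c$, let $\Delta_{ac} \subset M_T$ be the irreducible divisor $\{z_a = z_c\}$. Different pairs give different divisors. If $\tau$ is the class of a square $abcd$, then $x_\tau - 1$ has numerator $(z_a-z_c)(z_b-z_d)$. Therefore $\{x_\tau = 1\}$ is $\Delta_{ac} \cup \Delta_{bd}$ if the square is essential, and is $\Delta_{ac}$ if $bd$ is an edge. In particular, whether a square is essential can be read from its class.

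\begin{lemma} \label{lem:irreducible}
If the zigzag of a good split $S$ is not a square, then $\{x_{\nu_S} = 1\}$ has at most one irreducible component.
\end{lemma}

\begin{proof}
Number the vertices of the zigzag $1, \ldots, 2s$, with $s \geq 3$. Put
\[
N = (z_1-z_2)(z_3-z_4)\cdots(z_{2s-1}-z_{2s}), \qquad N' = (z_2-z_3)(z_4-z_5)\cdots(z_{2s}-z_1).
\]
We show that $N-N'$ is irreducible. It has degree at most one in each variable, so a factorization $FG$ divides the variables into those of $F$ and those of $G$.

Suppose two consecutive variables, say $z_1$ and $z_2$, both belong to $F$. Setting them equal kills $N$ and does not affect $G$. Then $G$ is a product of linear factors of $N'$, which is impossible since $N$ and $N'$ are coprime. Thus the variables alternate between $F$ and $G$. Again set $z_1=z_2$. Now $z_4-z_5$ divides the product, although neither factor involves both $z_4$ and $z_5$. This is a contradiction.
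\end{proof}

Let $a$ and $c$ be non-adjacent, with common neighbors $b_1, \ldots, b_m$ in cyclic order, where $m \geq 2$. The paths $ab_jc$ divide the sphere into \textbf{sectors}. Let $S_j$ be the set of vertices, other than $a$ and $c$, in the closed sector between $b_j$ and $b_{j+1}$.

\begin{lemma} \label{lem:sector}
If the zigzag of a good split is a square having $a$ and $c$ as opposite vertices, then the split is some $S_j$. Conversely, suppose that $b_j$ and $b_{j+1}$ are not joined by an edge, or by a common neighbor, outside the closed sector. Then $S_j$ is good, and its zigzag is $ab_jcb_{j+1}$.
\end{lemma}

\begin{proof}
Let the zigzag be $abcd$, with $b,d \in S$. The fans at $a$ and $c$ lie on one side of the square, which we call the inside, and the fans at $b$ and $d$ lie on the outside. All mixed edges belong to these fans, so $S$ consists of $b$, $d$ and the inside vertices. An inside vertex adjacent to both $a$ and $c$ would have exactly two mixed edges, and they would not be consecutive. Hence the inside is a sector.

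Conversely, the mixed edges of $S_j$ form four such fans. Under the hypothesis, no vertex off the square has more than one mixed edge.
\end{proof}

When $m \geq 3$, put $\tau_j = \nu_{S_j}$ and $y_j = (z_{b_j}-z_a)/(z_{b_j}-z_c)$. The four fans show that $x_{\tau_j} = y_{j+1}/y_j$ for all $j$, provided the direction of the cyclic order is chosen suitably. Consequently:
\begin{itemize}
\item the only relation among the $\tau_j$ is $\sum \tau_j = 0$; and
\item the classes of the squares $ab_icb_k$ are the sums of the $\tau_j$ over proper cyclic intervals.
\end{itemize}
We call $\{a,c\}$ a \textbf{necklace} if $m \geq 4$.

Two essential squares \textbf{cross} if one has vertices strictly on both sides of the other. In that case its remaining two vertices are opposite vertices of both squares. Thus crossing squares belong to a common necklace, and their other vertices interlace in its cyclic order. In particular, they share no edge.

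\subsection{Matching the essential squares}

\begin{definition}
We say that $T$ is \textbf{aligned} with $T'$ if their essential squares have the same classes, and two essential squares cross in $T$ exactly when the corresponding squares cross in $T'$.
\end{definition}

\begin{proposition} \label{prop:align}
After a sequence of mutations, $T$ is aligned with $T'$.
\end{proposition}

\begin{proof}
A vertex adjacent to all four vertices of an essential square is the only vertex on its side. We use repeatedly that this cannot happen on both sides, since our triangulations are not octahedra.

\step{Step 1.} \emph{The necklaces of $T$ and $T'$ correspond. Corresponding necklaces have the same divisor $\Delta$ and the same set of classes $\tau_j$.}

Let $\{a,c\}$ be a necklace of $T'$. A path from $b_j$ to $b_{j+1}$ that runs outside their sector and avoids $a$ and $c$ must visit all of the other $b_k$. By Lemma \ref{lem:sector}, each $S_j$ is good.

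We claim that the corresponding split of $T$ has a square as its zigzag. If $ab_jcb_{j+1}$ is essential, this follows from Lemma \ref{lem:irreducible}. Otherwise, $S_j$ is the edge $b_jb_{j+1}$. An essential square through this edge would avoid $a$ and $c$, so it would visit every $b_k$, and $T'$ would be the octahedron. Hence Lemma \ref{lem:pieces} (3) shows that $S_j$ corresponds to an edge, and the claim holds here too.

The divisor $\Delta_{ac}$ is a component of each $\{x_{\tau_j}=1\}$. So in $T$ it equals $\Delta_{\bar a \bar c}$, where $\bar a$ and $\bar c$ are opposite vertices of all of these squares. By Lemma \ref{lem:sector}, each $\tau_j$ is the class of a sector of $\{\bar a,\bar c\}$. The $\tau_j$ are distinct and sum to zero, so they exhaust these sectors. The same argument applies with $T$ and $T'$ exchanged.

\step{Step 2.} \emph{We can mutate $T$ so that the cyclic orders agree in all necklaces.}

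In a necklace $\{a,c\}$ of $T$, mutation along $Q = ab_jcb_{j+2}$ transposes two neighboring sectors and preserves the classes $\tau_i$. Such transpositions produce any cyclic order. By (\ref{eq:mu}), another necklace $\{p,q\}$ is unaffected, provided that $p$, $q$ and their common neighbors lie in one closed side of $Q$.

This can fail in only two ways. If $p$ and $q$ lie strictly on opposite sides, then both are adjacent to all four vertices of $Q$, which is excluded. Otherwise, $\{p,q\} = \{b_j,b_{j+2}\}$. Each side of $Q$ contains a common neighbor of $a$ and $c$, and by planarity any common neighbor of $p$ and $q$ on that side equals it. So $p$ and $q$ can have four common neighbors only in the octahedron.

\step{Step 3.} \emph{Now $T$ is aligned with $T'$.}

By symmetry, it is enough to show that the class $\tau$ of an essential square $abcd$ of $T'$ is the class of a square of $T$. The statement about crossings then follows from Step 2. If $\{a,c\}$ or $\{b,d\}$ is a necklace, we are done by Step 2. So assume that each of these pairs has at most one common neighbor off the square.

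Consider the two splits given by the inside vertices together with $\{b,d\}$, or together with $\{a,c\}$. If one of them is good, Lemma \ref{lem:irreducible} applies. By Lemma \ref{lem:sector}, both can fail to be good only if one side contains a common neighbor of $a,c$ and a common neighbor of $b,d$. That side is then a single vertex $p$ of degree $4$.

No essential square passes through $p$, since it would supply a further common neighbor of $a,c$ or of $b,d$. By Lemma \ref{lem:pieces} (3), the edges $bp$ and $pd$ correspond to edges of $T$. They are sectors of $\{a,c\}$, so as in Step 1 they correspond to two sectors of a pair $\{\bar a,\bar c\}$. Their classes are independent, and $\{\bar a,\bar c\}$ is not a necklace by Step 1. Hence this pair has exactly three sectors, and $\tau = \pm(\gamma_{bp} + \gamma_{pd})$ is the class of a square of $T$.
\end{proof}

\begin{lemma} \label{lem:uncrossed}
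Mutation along an essential square $Q$ that is not crossed by any essential square preserves alignment.
\end{lemma}

\begin{proof}
The square $Q$ is crossed exactly when some pair of its opposite vertices has common neighbors on both sides. This condition is unchanged by the half turn. Thus, both before and after the mutation, every essential square lies in a closed side of $Q$. Crossings are therefore unchanged, and so are the classes, by (\ref{eq:mu}).
\end{proof}

\section{Recovering the triangulation, Part 3: edges} \label{sec:edges}

Call an edge of $T$ or $T'$ \textbf{common} if its class is also the class of an edge of the other triangulation. In this section, we make all edges common and conclude the proof.

\subsection{Making one more edge common}

\begin{proposition} \label{prop:edge}
Suppose that $T$ is aligned with $T'$, and let $e'$ be an edge of $T'$. There is a sequence of mutations of $T$ that preserves alignment, keeps all common edges of $T'$ common, and makes $e'$ common.
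\end{proposition}

\begin{proof}
Assume that $e'$ is not common. Put $\nu = \gamma_{e'}$, and let $S$ be the corresponding good split of $T$. Both $D_1$ and $D_2$ are disks.

\step{Step 1.} \emph{Dividing the sphere into regions.}

Let $\mathcal{Q}$ be the set of essential squares whose classes satisfy $\langle \tau,\nu\rangle \neq 0$, and let $r = |\mathcal{Q}|$. In $T'$ these are the essential squares through $e'$. No two of them cross, since they share an edge. In $T$ they are the essential squares with one edge in $D_1$ and the opposite edge in $D_2$. By alignment, they do not cross in $T$ either.

Perturb these squares of $T$ to disjoint circles, each meeting $\Gamma$ in the four dual edges. The circles divide the sphere into $r+1$ \textbf{regions}. We regard a triangle as lying in the region that contains its dual vertex.

An edge of a square in $\mathcal{Q}$ is mixed, or is a chord or a boundary edge of some $D_i$. Hence each piece of $S$ lies in a single region. By Lemma \ref{lem:pieces}, there are $r+1$ pieces, and so $r \geq 1$.

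\step{Step 2.} \emph{Each region contains exactly one piece.}

By the count in Step 1, it suffices to show that each region $R$ contains at least one. Let $\Gamma_1$ and $\Gamma_2$ be the parts of $\Gamma \setminus C_S$ on the two sides of $C_S$. The graph $\Gamma_i$ is connected, and its vertices are the triangles of $D_i$. Each circle meets $\Gamma_i$ in exactly one point, so $\Gamma_i \cap R$ is connected.

Suppose $R$ contains no piece. Then each $\Gamma_i \cap R$ is an arc. It has one end on each boundary circle of $R$, and any remaining end is a vertex of $C_S$. Moreover, every vertex of $C_S$ in $R$ is such an end. Thus $R$ has at most two boundary circles. If it has two, then it contains no triangles, and the two squares coincide. If it has one, then it contains just two triangles, and the square is not essential. Both are impossible.

\medskip

Give each region the \textbf{type} $1$ or $2$, according to whether its piece lies in $D_1$ or $D_2$. Both types occur. Choose $Q \in \mathcal{Q}$ whose circle lies between regions of different types.

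\step{Step 3.} \emph{No essential square crosses $Q$.}

Suppose otherwise. We can label $Q = abcd$ so that $a,b \in S$, and so that $a$ and $c$ have common neighbors on both sides of $Q$. If $p$ and $q$ are such neighbors on opposite sides, then $apcq$ crosses $Q$, so it does not belong to $\mathcal{Q}$. Hence $p$ and $q$ are in the same part of the split. After exchanging the parts and relabeling if necessary, all common neighbors of $a$ and $c$ except $b$ lie in $S^c$. In particular, $cd$ is a chord of $D_2$.

Consider the side of $Q$ on which the adjacent region has type $1$, and let $p$ be a common neighbor of $a$ and $c$ on that side. The edge $(cd)^*$ ends at a triangle of $D_2$, so it passes through this region and meets another circle. This gives a square $uu'cd \in \mathcal{Q}$, different from $Q$, in the same closed side, with $u,u' \in S$.

The mixed edges at $c$ are consecutive. They include $cb$ and $cu'$, but not $cp$ or $cd$. Therefore the path $apc$ separates $u'$ from $d$ within this side. The path $u'ud$ must meet it, which forces $u=a$. Then $u' \in S$ is a common neighbor of $a$ and $c$, so $u' = b$. This contradicts $uu'cd \neq Q$.

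\step{Step 4.} \emph{No edge of $Q$ is common.}

Suppose that $f$ is an edge of $Q$ and that $\gamma_f = \gamma_{f'}$ for an edge $f'$ of $T'$. Then $f$ and $f'$ lie on the same number $j \geq 1$ of squares in $\mathcal{Q}$. The edges $e'$ and $f'$ are distinct edges of an essential square, so they share no triangle, and $\gamma_f \in \nu^\perp$. We count the non-zero components of $\rho(\gamma_f)$ in both triangulations, using Proposition \ref{prop:extremal}.

For $T'$, the class $\rho(\gamma_{f'})$ is the class of an edge in the triangulation obtained by contracting $e'$. The $j$ squares become separating $3$-cycles through this edge. By Lemma \ref{lem:product}, there are at least $j+1$ non-zero components.

For $T$, the edge $f$ is not on the zigzag, so $\rho(\gamma_f)$ is the class of an edge $\bar f$ of a single $\widehat{D}_i$. Its non-zero components belong to the pieces whose cones contain $\bar f$. These pieces lie in the $j+1$ regions met by $f^*$. [This is clear if $f$ is an edge of $D_i$. Otherwise $\bar f = u*$, the pieces are those containing $u$, and $f$ is the only mixed edge at $u$. Every square of $\mathcal{Q}$ through $u$ then contains $f$, so each region meeting the face dual to $u$ also meets $f^*$.] Both types occur among these regions, since $f$ lies on $Q$. Hence there are at most $j$ non-zero components. This contradicts Lemma \ref{lem:pieces} (1).

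\step{Step 5.} \emph{Mutating along $Q$.}

By Step 3 and Lemma \ref{lem:uncrossed}, the mutation preserves alignment. By Step 4 and Proposition \ref{prop:mutation}, common edges remain common.

Write $Q = abcd$ with $a,b \in S$, and normalize the colors as in (\ref{eq:mu}). For the valuation $v_S$, the function $t$ is a uniformizer. The remaining colors have the form $t\zeta_u$ on $S$ and $1/\zeta_u$ on $S^c$, with the $\zeta_u$ having independent residues. The map $z \mapsto t/z$ exchanges these two forms. Thus the split of $T^\mu$ corresponding to $e'$ is obtained from $S$ by exchanging the two parts inside $Q$.

This reverses the types of all regions inside $Q$, so the number of circles between regions of different types drops by one. We repeat the procedure for as long as $e'$ is not common. It must stop, because when all regions have the same type one of the $D_i$ contains no triangle and is an edge.
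\end{proof}

\subsection{Conclusion of the proofs} \label{ssec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:torelli}]
By Propositions \ref{prop:align} and \ref{prop:edge}, we can mutate $T$ until every edge of $T'$ is common. Distinct edges have distinct classes, since they are chords of different squares. The two triangulations have the same number of edges, so we obtain a bijection of edges that preserves classes.

In a $4$-connected triangulation, $\langle\gamma_e,\gamma_f\rangle = 1$ exactly when $f$ follows $e$ in a triangle. There are no vertices of degree $3$, so three edges that pairwise share triangles are the sides of one triangle. The bijection therefore preserves triangles and the cyclic order of their sides. Hence it comes from an isomorphism of triangulations. This isomorphism induces the given map on homology, because the edge classes generate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
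Corollary \ref{cor:reduce} and Theorem \ref{thm:torelli} give (3)$\Rightarrow$(4). The other implications were established in Section \ref{sec:isotopies}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:five} and \ref{cor:tori}]
A $5$-connected triangulation is prime and has no essential squares, so the first claim of Corollary \ref{cor:five} follows from Theorem \ref{thm:main}. By Corollary \ref{cor:ambient} and Theorem \ref{thm:torelli}, an isotopy from $\Lambda_T$ to itself acts on homology as an automorphism of $T$. Conversely, an automorphism of $T$ is realized by a diffeomorphism of $S^2$ isotopic to the identity, and hence by a Legendrian isotopy.

For Corollary \ref{cor:tori}, note that $\Tst$ and $\Tcl$ are isomorphic to their mirror images. By Proposition \ref{prop:sum}, the connected sums of standard and Clifford tori are therefore exactly the surfaces $\Lambda_{T'}$ with $T'$ a sum of copies of $\Tst$ and $\Tcl$. Now apply Theorem \ref{thm:main}.
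\end{proof}

\end{document}
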